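\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\I}{\mathbb I}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\di}{\nabla\cdot}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\PP}{\mathcal P}
\newcommand{\intO}{\int_\Omega}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[A short proof of energy equalities]{A short proof of the energy equalities for compressible Navier--Stokes equations}
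\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the energy equality of Nguyen, Nguyen and Tang for the compressible Navier--Stokes equations with a general pressure law and density-dependent viscosities, on the torus and in bounded domains. The mollified density and the density-weighted mollified velocity solve the same conservation laws with a perturbed stress. This stress converges strongly in $L^2$ and the velocity gradient converges weakly, which is enough to pass to the limit in the classical energy identity. No commutator estimate is needed, and the initial time requires no separate argument. The proof uses no regularity of the density and only the continuity of the pressure law.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

Throughout, $d\ge2$, the set $\Omega$ is the torus $\T^d$ or a bounded Lipschitz domain of $\R^d$, and $Q=\Omega\times(0,T)$ with $0<T<\infty$. We consider in $Q$ the compressible Navier--Stokes system
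\begin{equation}\label{gcNS}\tag{gcNS}
\begin{cases}
\pa_t\vr+\di(\vr\uu)=0,\\
\pa_t(\vr\uu)+\di(\vr\uu\otimes\uu)+\na p(\vr)-\di(\nu(\vr)\D\uu)-\na(\mu(\vr)\di\uu)=0,
\end{cases}
\end{equation}
and its inhomogeneous incompressible counterpart
\begin{equation}\label{icNS}\tag{icNS}
\begin{cases}
\pa_t\vr+\di(\vr\uu)=0,\qquad \di\uu=0,\\
\pa_t(\vr\uu)+\di(\vr\uu\otimes\uu)+\na P-\di(\nu(\vr)\D\uu)=0.
\end{cases}
\end{equation}
The unknowns are the density $\vr$, the velocity $\uu$ and, in \eqref{icNS}, the pressure $P$. We write $\D\uu$ for the symmetric part of $\na\uu$. The pressure law $p$ and the viscosities $\nu,\mu$ are continuous functions on $(0,\infty)$. We prescribe
\begin{equation}\label{initial}
\vr|_{t=0}=\vr_0,\qquad (\vr\uu)|_{t=0}=\vr_0\uu_0,
\end{equation}
and, when $\Omega$ has a boundary, $\uu=0$ on $\pa\Omega\times(0,T)$.

\medskip
For homogeneous incompressible flows, J.-L. Lions \cite{Lio60} showed that a weak solution in $L^4(Q)$ satisfies the energy equality, and Shinbrot \cite{Shi74} allowed other exponents. The compressible problem was taken up by Yu \cite{Yu17} on the torus and by Chen, Liang, Wang and Xu \cite{CLWX} in bounded domains. These two works, like the later \cite{YWW,CZZZ}, allow vacuum and impose integrability conditions on $\na\sqrt\vr$.

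Nguyen, Nguyen and Tang \cite{NNT} proved the energy equality for \eqref{gcNS} under Lions' condition, for densities bounded above and away from zero. They assume that $d\in\{2,3\}$, that $p$ and $\pa\Omega$ are of class $C^2$, and that
\begin{equation}\label{besov}
\sup_{0<t<T}\|\vr(\cdot+h,t)-\vr(\cdot,t)\|_{L^q}\le C|h|^{1/2},\qquad
q=2\ \text{ if } d=2,\quad q=\tfrac{12}5\ \text{ if } d=3,
\end{equation}
locally in $\Omega$ if there is a boundary. Following an idea also found in \cite{LS16}, they mollify in space and test the momentum equation with
\[
\vv=\frac{(\vr\uu)^\eps}{\vr^\eps}.
\]
They then compare $\vv$ with $\uu^\eps$ term by term. The remainders contain derivatives of size $\eps^{-1}$, which are balanced against commutator estimates of Constantin--E--Titi type \cite{CET94} and, for the pressure, against \eqref{besov}.

The work closest to ours is that of Wang and Ye \cite{WY}, who removed \eqref{besov} on the torus by means of the inequality
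\begin{equation}\label{known}
\|\na\vv\|_{L^q}\le C\|\na\uu\|_{L^q}.
\end{equation}
This is \cite[Lemma 2.3]{WY}; the authors also refer to Liang \cite{Lia} for it. Their proof still follows the decomposition of \cite{NNT} and keeps its commutator lemma. It uses test functions with compact support in time, and their theorem, which reaches $t=0$, assumes in addition the energy inequality and $\sqrt{\vr_0}\,\uu_0\in L^{2+\delta}$.

\medskip
The point of this note is that \eqref{known} makes the decomposition and all the commutator estimates unnecessary. The pair $(\vr^\eps,\vv)$ solves the mass and momentum equations exactly, with a perturbed stress, and therefore obeys the classical energy identity between any two times. The right-hand side of that identity is a single pairing of a stress with $\na\vv$. The stress converges strongly in $L^2(Q)$ by elementary properties of mollifiers, and $\na\vv$ converges weakly by \eqref{known}. No rate of convergence is needed.

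The ingredients themselves are known. The field $\vv$ is the Favre average of turbulence theory, and its equations and energy balance appear in the work of Aluie \cite{Alu} and of Drivas and Eyink \cite{DE}. The bound \eqref{known} is due to \cite{Lia,WY}, and the treatment of the boundary by a Poincar\'e inequality in a thin layer comes from \cite{NNT}. Our contribution is the way they are combined. All three are proved below in the form in which we use them.

\medskip
We use the following notion of solution, as in \cite{NNT}.

\begin{definition}\label{def}
A pair $(\vr,\uu)$ is a weak solution of \eqref{gcNS}, \eqref{initial} if the equations hold in $\mathcal D'(Q)$, and $\vr(t)\to\vr_0$, $(\vr\uu)(t)\to\vr_0\uu_0$ in $\mathcal D'(\Omega)$ as $t\to0$. A weak solution $(\vr,\uu,P)$ of \eqref{icNS} is defined in the same way, with $P\in L^1_{\rm loc}(Q)$. The Dirichlet condition means that $\uu\in L^2(0,T;H^1_0(\Omega))$.
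\end{definition}

Our standing hypothesis is
\begin{equation}\label{H}\tag{H}
\begin{gathered}
0<c_1\le\vr\le c_2<\infty,\qquad \uu\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1(\Omega)),\\
\text{and, if } d\ge3,\quad \uu\in L^4(Q).
\end{gathered}
\end{equation}
For $d=2$, Ladyzhenskaya's inequality $\|f\|_{L^4}^2\le C\|f\|_{L^2}\|f\|_{H^1}$ gives $\uu\in L^4(Q)$. Thus \eqref{H} implies $\uu\in L^4(Q)$ in every dimension.

\begin{remark}\label{slices}
Values at a given time have their usual meaning. In the situations below, $\vr$ and $\vr\uu$ belong to $L^\infty(0,T;L^2(\Omega))$, and their time derivatives are divergences of fields in $L^2(Q)$. After a change on a null set of times, they are therefore weakly continuous from $[0,T]$ to $L^2(\Omega)$, with the initial values \eqref{initial}. We always use these representatives. Then, for every $t\in[0,T]$, we have $c_1\le\vr(t)\le c_2$ and $\uu(t):=(\vr\uu)(t)/\vr(t)\in L^2(\Omega)$.
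\end{remark}

\begin{theorem}\label{thm:torus}
Let $\Omega=\T^d$, and let $(\vr,\uu)$ be a weak solution of \eqref{gcNS}, \eqref{initial} satisfying \eqref{H}. Then, for every $t\in[0,T]$,
\begin{equation}\label{EE}
\begin{aligned}
\intO\Big(\frac12\vr|\uu|^2+\PP(\vr)\Big)(x,t)\,dx
&+\int_0^t\!\!\intO\big(\nu(\vr)|\D\uu|^2+\mu(\vr)|\di\uu|^2\big)\,dxds\\
&=\intO\Big(\frac12\vr_0|\uu_0|^2+\PP(\vr_0)\Big)dx,
\end{aligned}
\end{equation}
where $\PP(\vr)=\vr\int_1^\vr p(z)z^{-2}\,dz$.
\end{theorem}

The same statement holds in the presence of a boundary.

\begin{theorem}\label{thm:domain}
Let $\Omega$ be a bounded Lipschitz domain, and let $(\vr,\uu)$ be a weak solution of \eqref{gcNS}, \eqref{initial} satisfying the Dirichlet condition and \eqref{H}. Then \eqref{EE} holds for every $t\in[0,T]$.
\end{theorem}

\begin{remark}
Theorems \ref{thm:torus} and \ref{thm:domain} contain the two compressible theorems of \cite{NNT}. They do not require \eqref{besov}, the $C^2$ regularity of $p$ and $\pa\Omega$, or the restriction $d\le 3$. As in \cite{NNT}, the lower bound on $\vr$ is used in the proof, and we make no claim about vacuum.
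\end{remark}

The two incompressible theorems of \cite{NNT} follow as well.

\begin{theorem}\label{thm:inhom}
Let $(\vr,\uu,P)$ be a weak solution of \eqref{icNS}, \eqref{initial}, with the Dirichlet condition if $\Omega$ has a boundary. If \eqref{H} holds and $P\in L^2(Q)$, then, for every $t\in[0,T]$,
\[
\frac12\intO(\vr|\uu|^2)(x,t)\,dx+\int_0^t\!\!\intO\nu(\vr)|\D\uu|^2\,dxds=\frac12\intO\vr_0|\uu_0|^2\,dx.
\]
\end{theorem}

For $\delta>0$ we put $\Omega_\delta=\{x\in\Omega:\dist(x,\pa\Omega)>\delta\}$.

\begin{theorem}\label{thm:hom}
Let $\Omega$ be a bounded Lipschitz domain, let $\mu>0$ be a constant, and let $(\uu,P)$ be a weak solution of
\[
\pa_t\uu-\mu\Delta\uu+\di(\uu\otimes\uu)+\na P=0,\qquad\di\uu=0,\qquad \uu|_{t=0}=\uu_0,
\]
with $\uu\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H_0^1(\Omega))\cap L^4(Q)$. If $P\in L^2((\Omega\setminus\Omega_{\delta_0})\times(0,T))$ for some $\delta_0>0$, then, for every $t\in[0,T]$,\footnote{The factor $2$ is missing from this formula in the arXiv version of \cite{NNT}.}
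\[
\intO|\uu(x,t)|^2dx+2\mu\int_0^t\!\!\intO|\na\uu|^2\,dxds=\intO|\uu_0|^2dx.
\]
\end{theorem}

\medskip
{\bf Organization of the paper.} Section \ref{sec:prelim} contains two short lemmas, the second of which is needed only at the boundary. Sections \ref{sec:torus}--\ref{sec:hom} prove the four theorems in order.

\medskip
{\bf Notation.} The constant $C$ depends only on $d$, $\Omega$, $c_1$, $c_2$ and the mollifier. The symbol $\fint$ denotes an average and $\I$ the identity matrix. We write $(\na\vv)_{ij}=\pa_jv_i$, and divergences of matrices are taken row by row.

\section{Preliminaries}\label{sec:prelim}

Functions on $\T^d$ are regarded as periodic functions on $\R^d$. If $\Omega$ is a bounded domain, we extend $\vr$ by $c_1$ and $\uu$ by zero outside $\Omega$. The Dirichlet condition then gives $\uu\in L^2(0,T;H^1(\R^d))$.

Fix a smooth $\omega\ge0$ with integral one, supported in the unit ball. Let $\omega_\eps=\eps^{-d}\omega(\cdot/\eps)$, and let $f^\eps=f*\omega_\eps$ denote convolution in space only. Suppressing the dependence on $\eps$, we set
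\[
r=\vr^\eps\in[c_1,c_2],\qquad \vv=\frac{(\vr\uu)^\eps}{\vr^\eps}.
\]
Both lemmas rest on the mean increment
\[
M_\eps\uu(x,t)=\fint_{|h|<\eps}|\uu(x+h,t)-\uu(x,t)|\,dh.
\]
By Minkowski's inequality and the continuity of translations, $M_\eps\uu\to0$ in $L^4(Q)$, and $M_\eps\uu(t)\to0$ in $L^2(\Omega)$ for each $t\in[0,T]$. Since $\|f(\cdot+h)-f\|_{L^2}\le|h|\,\|\na f\|_{L^2}$, we also have
\begin{equation}\label{M}
\|M_\eps\uu\|_{L^2(Q)}\le\eps\|\na\uu\|_{L^2(Q)}.
\end{equation}

\begin{lemma}\label{lem:favre}
Assume \eqref{H}, and the Dirichlet condition if $\Omega$ has a boundary. As $\eps\to0$,
\begin{itemize}
\item[(i)] $\vv\to\uu$ in $L^4(Q)$, and $\vv(t)\to\uu(t)$ in $L^2(\Omega)$ for every $t\in[0,T]$;
\item[(ii)] $\na\vv\rightharpoonup\na\uu$ weakly in $L^2(Q)$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $t$. For any constant vector $a$,
\[
r(\vv-a)=(\vr(\uu-a))^\eps,\qquad\text{hence}\qquad
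r\na\vv=\na(\vr(\uu-a))^\eps-(\vv-a)\otimes\na r.
\]
We have $r\ge c_1$, $\vr\le c_2$, $|\omega_\eps|+\eps|\na\omega_\eps|\le C\eps^{-d}$ and $\eps|\na r|\le C$. So both $|\vv(x)-a|$ and $\eps|\na\vv(x)|$ are at most $C\fint_{|h|<\eps}|\uu(x+h)-a|\,dh$. Choosing $a=\uu(x)$ gives
\begin{equation}\label{pointwise}
|\vv-\uu|+\eps|\na\vv|\le CM_\eps\uu .
\end{equation}
This proves (i). By \eqref{M}, it also shows that $\na\vv$ is bounded in $L^2(Q)$, and (i) identifies the weak limit as $\na\uu$.
\end{proof}

\begin{lemma}\label{lem:layer}
Let $\Omega$ be a bounded Lipschitz domain and $\uu\in L^2(0,T;H^1_0(\Omega))$. For small $\delta>0$,
\[
\|\uu\|_{L^2((\Omega\setminus\Omega_\delta)\times(0,T))}\le C\delta\|\na\uu\|_{L^2(Q)}.
\]
\end{lemma}

\begin{proof}
If $x\in\Omega\setminus\Omega_\delta$, the ball $B(x,2\delta)$ contains a ball of radius $\delta$ centered on $\pa\Omega$. By the exterior cone property, a fixed fraction of $B(x,2\delta)$ lies outside $\Omega$, where $\uu=0$. Hence $|\uu(x,t)|\le CM_{2\delta}\uu(x,t)$, and \eqref{M} applies.
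\end{proof}

\section{Proof of Theorem \ref{thm:torus}}\label{sec:torus}

Write the momentum equation as $\pa_t(\vr\uu)+\di(\vr\uu\otimes\uu)=\di\sigma$, where
\begin{equation}\label{sigma}
\sigma=\nu(\vr)\D\uu+\big(\mu(\vr)\di\uu-p(\vr)\big)\I\in L^2(Q).
\end{equation}
Until the last step, we use nothing about $\sigma$ except that it belongs to $L^2(Q)$.

\subsection{The mollified system}
Testing both equations with $\omega_\eps(x-\cdot)$ and using $(\vr\uu)^\eps=r\vv$, we get
\begin{equation}\label{mollified}
\pa_tr+\di(r\vv)=0,\qquad \pa_t(r\vv)+\di(r\vv\otimes\vv)=\di\sigma_\eps,
\end{equation}
where
\[
\sigma_\eps=\sigma^\eps+(\vr\uu)^\eps\otimes\vv-(\vr\uu\otimes\uu)^\eps .
\]
For fixed $\eps$, the functions $r$ and $\vv$ are smooth in $x$ with bounded spatial derivatives, and $r\ge c_1$. By \eqref{mollified} and Remark \ref{slices}, they are absolutely continuous in $t$ on the closed interval $[0,T]$, with time derivatives in $L^2(0,T;L^\infty)$. The chain rule therefore applies.

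With $D_t=\pa_t+\vv\cdot\na$, the first equation gives $\pa_t(rf)+\di(rf\vv)=rD_tf$ for any such function $f$, and \eqref{mollified} becomes
\[
D_tr=-r\,\di\vv,\qquad rD_t\vv=\di\sigma_\eps .
\]
Take $f=\frac12|\vv|^2+\int_1^rp(z)z^{-2}dz$, so that $rD_tf=\vv\cdot(\di\sigma_\eps)-p(r)\di\vv$. The energy density $e_\eps=rf=\frac12(\vr\uu)^\eps\cdot\vv+\PP(r)$ thus satisfies
\begin{equation}\label{identity}
\pa_te_\eps+\di\big(e_\eps\vv-\sigma_\eps^\top\vv\big)=-\big(\sigma_\eps+p(r)\I\big):\na\vv .
\end{equation}

\subsection{Conclusion of the proof of Theorem \ref{thm:torus}}
Let $e=\frac12\vr|\uu|^2+\PP(\vr)$. As $\eps\to0$, we have $(\vr\uu)^\eps\to\vr\uu$ and $\vv\to\uu$ in $L^4(Q)$, and also in $L^2(\Omega)$ at every time, by Lemma \ref{lem:favre}\,(i). Moreover $\sigma^\eps\to\sigma$ and $(\vr\uu\otimes\uu)^\eps\to\vr\uu\otimes\uu$ in $L^2(Q)$. Finally, $r$ stays in $[c_1,c_2]$, and $r(t)\to\vr(t)$ a.e.\ for every $t$. H\"older's inequality and dominated convergence now give
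\begin{equation}\label{strong}
\begin{gathered}
\sigma_\eps\to\sigma,\quad p(r)\to p(\vr),\quad e_\eps\to e\quad\text{in }L^2(Q),\\
e_\eps(t)\to e(t)\quad\text{in }L^1(\Omega)\text{ for every }t\in[0,T].
\end{gathered}
\end{equation}
Integrate \eqref{identity} over $\T^d\times(0,t)$. The divergence drops out. On the right, the first factor converges strongly in $L^2(Q)$ by \eqref{strong}, and the second converges weakly by Lemma \ref{lem:favre}\,(ii). Hence
\begin{equation}\label{general}
\intO e(t)\,dx-\intO e(0)\,dx=-\int_0^t\!\!\intO\big(\sigma+p(\vr)\I\big):\na\uu\,dxds .
\end{equation}
By \eqref{sigma}, the last integrand equals $\nu(\vr)|\D\uu|^2+\mu(\vr)|\di\uu|^2$. This is \eqref{EE}. \qed

\section{Proof of Theorem \ref{thm:domain}}\label{sec:domain}

Extend $\sigma$ by zero outside $\Omega$. The identity \eqref{identity} now holds in $\Omega_\eps\times(0,T)$, and \eqref{strong} is unchanged. For small $\delta>0$, let
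\[
\varphi_\delta(x)=\min\big\{1,\ \big(2\delta^{-1}\dist(x,\pa\Omega)-1\big)_+\big\},\qquad x\in\Omega.
\]
This function has compact support in $\Omega$, equals $1$ on $\Omega_\delta$, and satisfies $|\na\varphi_\delta|\le2/\delta$. For $\eps<\delta/2$, multiply \eqref{identity} by $\varphi_\delta$ and integrate over $\Omega\times(0,t)$. Letting $\eps\to0$ by means of \eqref{strong} and Lemma \ref{lem:favre}, we find
\begin{multline*}
\intO\varphi_\delta\big(e(t)-e(0)\big)\,dx+\int_0^t\!\!\intO\varphi_\delta\big(\sigma+p(\vr)\I\big):\na\uu\,dxds\\
=\int_0^t\!\!\intO\big(e\uu-\sigma^\top\uu\big)\cdot\na\varphi_\delta\,dxds.
\end{multline*}
By the Cauchy--Schwarz inequality and Lemma \ref{lem:layer}, the right-hand side is bounded in absolute value by
\[
C\,\big\||e|+|\sigma|\big\|_{L^2((\Omega\setminus\Omega_\delta)\times(0,T))}\,\|\na\uu\|_{L^2(Q)} .
\]
This tends to $0$ with $\delta$, because $e,\sigma\in L^2(Q)$. Dominated convergence on the left gives \eqref{general}, and hence \eqref{EE}. \qed

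\section{Proof of Theorem \ref{thm:inhom}}\label{sec:inhom}

In Sections \ref{sec:torus} and \ref{sec:domain} we derived \eqref{general} for an arbitrary stress $\sigma\in L^2(Q)$ and an arbitrary continuous function $p$. Take $\sigma=\nu(\vr)\D\uu-P\I$ and $p=0$. Then $e=\frac12\vr|\uu|^2$, and $\sigma:\na\uu=\nu(\vr)|\D\uu|^2$ because $\di\uu=0$. \qed

\section{Proof of Theorem \ref{thm:hom}}\label{sec:hom}

We first show that $P\in L^2(Q)$. Extend $\uu$ by zero, and let $P_1=\sum_{i,j}(-\Delta)^{-1}\pa_i\pa_j(u_iu_j)$ on $\R^d$. By Plancherel's theorem, $P_1\in L^2(Q)$. Taking the divergence of the equation shows that $g=P-P_1$ is harmonic in $\Omega$ for a.e.\ $t$. At points with $\dist(x,\pa\Omega)=\delta_0/2$, the mean value property gives
\[
|g(x,t)|\le C\delta_0^{-d/2}\|g(t)\|_{L^2(\Omega\setminus\Omega_{\delta_0})}.
\]
By the maximum principle, the same bound holds in $\Omega_{\delta_0/2}$. Hence $g\in L^2(Q)$, and so $P\in L^2(Q)$.

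Now apply Theorem \ref{thm:inhom} with $\vr\equiv1$ and $\nu\equiv2\mu$, and use that $2\intO|\D\uu|^2dx=\intO|\na\uu|^2dx$ for divergence-free fields in $H^1_0(\Omega)$. \qed

\end{document}
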